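# A random-walk proof that order polynomials of skew shapes have nonnegative coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferroni, Morales and Panova proved that the order polynomial of a skew Young diagram has nonnegative coefficients. We give a one-page proof from the definition. It rests on the fact that the path probabilities of a random walk on the diagram add up to 1, and it uses no determinants, symmetric functions or signed sums. A variant proves their conjecture for cylindric skew shapes.

## 1. Introduction

For partitions $\mu\subseteq\lambda$, the skew shape $\lambda/\mu$ consists of the cells $(i,j)$ with $\mu_i<j\le\lambda_i$, drawn with row 1 on top. Let $\Omega_{\lambda/\mu}(t)$ count its fillings with entries in $\{1,\dots,t\}$ that weakly increase along rows and down columns. This is the order polynomial of the cell poset. (Replacing each entry $k$ by $t+1-k$ gives the decreasing convention of [1].)

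**Theorem 1** (Ferroni–Morales–Panova [1, Theorems 1.1 and 4.2]). *For every skew shape $\lambda/\mu$ with $n$ cells, the polynomial $n!\,\Omega_{\lambda/\mu}(t)$ has nonnegative integer coefficients.*

### Previous proofs

Fomin and Kirillov [2] proved the case $\mu=\varnothing$ using Schubert polynomials. Kahane [6] and Huang [5] interpreted the coefficients for ribbons. I know of two proofs for all skew shapes.

* **Ferroni, Morales and Panova [1]** derive a recursion for the coefficients from a coproduct formula. By induction it reduces the theorem to the linear coefficient. They then quote Kreweras's determinant [7] for $\Omega_{\lambda/\mu}$ and extract its linear term.
* **Tilèpe [10, §§5–6]** obtains the theorem while proving a conjecture of Kahane. He uses the matrices $T$ and $L$ defined below, with rows and columns exchanged. He finds a signed formula for $T^{-1}$ and evaluates sums over vertical strips to get $T^{-1}T'=L$. He also needs $T(x)T(y)=T(y)T(x)$. This is the symmetry of the dual stable Grothendieck polynomials of Lam and Pylyavskyy [8], for which he quotes the generalized Bender–Knuth involution of Galashin, Grinberg and Liu [3].

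### What is new

The matrices, the identities of Lemma 2 and the iterated integral (3) appear in [10] or follow at once from it. What is new is a direct proof, based on two observations.

1. The identity $T'=LT$ says that the path probabilities of a random walk add up to 1. This removes the inverse matrix and the signed sums.
2. Rotating the diagram by $180^\circ$ turns $T'=LT$ into $T'=TL$, and no further commutativity is needed. This removes the symmetry theorem.

Neither the determinant nor the reduction to the linear coefficient in [1] is needed, since all coefficients are obtained at once. Section 2 is the entire proof. It uses only elementary calculus and polynomial interpolation.

Section 3 is not needed for Theorem 1. It extends the method to cylindric skew shapes, proving [1, Conjecture 1.5(ii)]. That statement was known for circular fences [1, Theorem 7.7] and, to my knowledge, was open in general.

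Proving an identity by total probability is in the spirit of the hook walk [4]. Deducing commutativity from an anti-automorphism is Gelfand's trick.

## 2. Proof of Theorem 1

Write $r(\lambda/\mu)$ and $c(\lambda/\mu)$ for the numbers of nonempty rows and columns of $\lambda/\mu$. Call a shape *connected* if it is nonempty and its cells are connected through shared edges.

Fix a rectangle containing the given shape. Define two matrices $T=T(x)$ and $L=L(x)$, indexed by the partitions inside the rectangle, by

$$
\begin{aligned}
T_{\mu\lambda}&=x^{r(\lambda/\mu)} &&\text{if } \mu\subseteq\lambda,\\
L_{\mu\lambda}&=x^{r(\lambda/\mu)-1}(1-x)^{c(\lambda/\mu)-1} &&\text{if } \mu\subseteq\lambda \text{ and } \lambda/\mu \text{ is connected.}
\end{aligned}
$$

All other entries are $0$. Note that $T(0)=I$, and that $L(x)$ has nonnegative entries for $0\le x\le1$.

A filling is the same as a chain of partitions $\mu=\nu^0\subseteq\nu^1\subseteq\dots\subseteq\nu^t=\lambda$, where $\nu^k/\nu^{k-1}$ holds the entries equal to $k$. Hence

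$$
\Omega_{\lambda/\mu}(t)=\big(T(1)^t\big)_{\mu\lambda}. \tag{1}
$$

**Lemma 2.** *The derivative $T'=dT/dx$ satisfies $T'=LT=TL$.*

*Proof.* The entries are polynomials, so we may assume $0<x<1$. Fix $\mu\subseteq\lambda$; all other entries vanish in all three matrices.

Place a token on the leftmost cell of a nonempty row $i$ of $\lambda/\mu$, and move it by the following rule.

> Step up with probability $x$ and right with probability $1-x$, except that from the last cell of a row the step up is forced. Stop on leaving $\lambda/\mu$.

The token visits rows $i,i-1,\dots,h$ and leaves each by a step up. Let $\nu_j$ be the column in which it leaves row $j$, and put $\nu_j=\mu_j$ for unvisited rows. The sequence $\nu$ determines the path. With $\mu_0=\infty$, the possible outcomes are given by

$$
\mu_j<\nu_j\le\lambda_j\quad(h\le j\le i),\qquad
\mu_{j-1}<\nu_j\le\nu_{j-1}\quad(h<j\le i),\qquad
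\nu_h\le\mu_{h-1}.
$$

These conditions say exactly that $\nu\subseteq\lambda$ is a partition and that $\nu/\mu$ is connected with bottom row $i$.

The path of $\nu$ has $\nu_h-\mu_i-1=c(\nu/\mu)-1$ right steps. It has one unforced up step in each row with $\mu_j<\nu_j<\lambda_j$, that is, in each row meeting both $\nu/\mu$ and $\lambda/\nu$. So its probability is

$$
x^{\,r(\nu/\mu)+r(\lambda/\nu)-r(\lambda/\mu)}\,(1-x)^{c(\nu/\mu)-1}
=\frac{L_{\mu\nu}\,T_{\nu\lambda}}{x^{\,r(\lambda/\mu)-1}}.
$$

For each of the $r(\lambda/\mu)$ starting rows, these probabilities add up to 1. Therefore

$$
(LT)_{\mu\lambda}=r(\lambda/\mu)\,x^{r(\lambda/\mu)-1}=T'_{\mu\lambda}.
$$

Now let $\lambda^*$ be the complement of $\lambda$ in the rectangle, rotated by $180^\circ$. Then $\mu^*/\lambda^*$ is the rotation of $\lambda/\mu$. Rotation preserves $r$, $c$ and connectedness, so $T_{\lambda^*\mu^*}=T_{\mu\lambda}$ and $L_{\lambda^*\mu^*}=L_{\mu\lambda}$. Hence

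$$
(TL)_{\mu\lambda}=(LT)_{\lambda^*\mu^*}=T'_{\lambda^*\mu^*}=T'_{\mu\lambda}. \qquad\blacksquare
$$

*Proof of Theorem 1.* We may assume $n\ge1$. For a positive integer $t$, Lemma 2 and the product rule give

$$
(T^t)'=t\,L\,T^t,\qquad\text{so}\qquad T(x)^t=I+t\int_0^x L(y)\,T(y)^t\,dy. \tag{2}
$$

Substitute this equation into itself repeatedly and take the $(\mu,\lambda)$ entry at $x=1$. Each factor $L$ adds at least one cell, so terms with more than $n$ such factors vanish. By (1),

$$
\Omega_{\lambda/\mu}(t)=\sum_{k=1}^{n}t^k\int_{1>x_1>\dots>x_k>0}\big(L(x_1)\cdots L(x_k)\big)_{\mu\lambda}\;dx_1\cdots dx_k. \tag{3}
$$

Every integrand is nonnegative, and hence so is every coefficient.

Finally, (3) has degree at most $n$ and takes integer values at positive integers. It is therefore an integer combination of the polynomials $\binom{t-1}{k}$ with $0\le k\le n$, and multiplying by $n!$ clears all denominators. $\blacksquare$

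**Example.** Take the $2\times2$ square. From row 1 the outcomes are $\nu=(1),(2)$, with probabilities $x$ and $1-x$. From row 2 they are $\nu=(1,1),(2,1),(2,2)$, with probabilities $x^2$, $x(1-x)$ and $1-x$. The four integrands in (3) are

$$
x_1(1-x_1),\qquad x_1(1-x_1)+x_2(1-x_2)+x_1x_2+(1-x_1)(1-x_2),\qquad 2,\qquad 2.
$$

They give $\frac16t+\frac5{12}t^2+\frac13t^3+\frac1{12}t^4=\frac1{12}\,t(t+1)^2(t+2)$, in agreement with MacMahon's formula.

**Remark.** For a connected shape with $r$ rows and $c$ columns, the coefficient of $t$ in (3) is

$$
\int_0^1x^{r-1}(1-x)^{c-1}\,dx=\frac{(r-1)!\,(c-1)!}{(r+c-1)!}.
$$

Thus [1, Proposition 4.1], the key step of the original proof, comes out as a by-product.

## 3. Cylindric skew shapes

Fix integers $\ell,d\ge1$. A *profile* is a weakly decreasing sequence of integers $(\lambda_i)_{i\in\mathbb Z}$ with $\lambda_{i+\ell}=\lambda_i-d$. For profiles, write $\mu\subseteq\lambda$ if $\mu_i\le\lambda_i$ for all $i$.

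The *cylindric skew shape* $\lambda/\mu/d$ consists of the cells $(i,j)$ with $\mu_i<j\le\lambda_i$, on the cylinder where $(i,j)$ is identified with $(i+\ell,j-d)$. Thus row $\ell$, shifted $d$ units to the right, lies on top of row 1. Let $\Omega_{\lambda/\mu/d}(t)$ count the fillings with entries in $\{1,\dots,t\}$ that weakly increase along rows and down columns.

**Theorem 3.** *For every cylindric skew shape with $n$ cells, the polynomial $n!\,\Omega_{\lambda/\mu/d}(t)$ has nonnegative integer coefficients.*

If $\ell=1$, the column conditions follow from the row conditions and Theorem 1 applies. So assume $\ell\ge2$.

Index matrices by the finitely many profiles lying between the two given ones. Define $T$ as before, where $r$ now counts the nonempty rows among $1,\dots,\ell$. Then $T(0)=I$, and (1) still holds. The two halves of Lemma 2 become the following two lemmas.

**Lemma 4.** *We have $T'=LT$ for a matrix $L$ of polynomials that are nonnegative on $[0,1]$, with $L_{\mu\nu}=0$ unless $\mu\subsetneq\nu$.*

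*Proof.* A *$\mu$-walk* is a finite path of up and right steps on the cylinder with the following properties. It starts at a cell $(i,\mu_i+1)$. It ends the first time it steps onto a cell it has already visited or onto a cell of $\mu$, meaning a cell $(j,k)$ with $k\le\mu_j$.

Given such a walk, let $\nu_j$ be the largest $k>\mu_j$ for which $(j,k)$ is visited, or $\mu_j$ if there is none. If $\nu_j>\mu_j$, the walk steps from $(j,\nu_j)$ exactly once. By maximality that step goes up, so $\nu_{j-1}\ge\nu_j$. If $\nu_j=\mu_j$, then $\nu_{j-1}\ge\mu_{j-1}\ge\nu_j$ as well. Hence $\nu$ is a profile with $\nu\supsetneq\mu$, which we call the *hull* of the walk.

Define

$$
L_{\mu\nu}=\sum x^{u-1}(1-x)^{v}.
$$

The sum is over the finitely many $\mu$-walks with hull $\nu$, where $u\ge1$ and $v$ are the numbers of up and right steps.

Fix $\lambda\supseteq\mu$ and $0<x<1$. Run the token of Lemma 2 on $\lambda/\mu/d$, stopping it also when it revisits a cell. Over all starting rows, its possible paths are exactly the $\mu$-walks with hull $\nu\subseteq\lambda$.

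Such a path has one forced step in each row with $\mu_j<\nu_j=\lambda_j$, and no others. There are $r(\lambda/\mu)-r(\lambda/\nu)$ such rows, so the probability of the path is

$$
\frac{x^{u-1}(1-x)^v\;T_{\nu\lambda}}{x^{\,r(\lambda/\mu)-1}}.
$$

Summing over all paths from all $r(\lambda/\mu)$ starting rows gives $(LT)_{\mu\lambda}=T'_{\mu\lambda}$. $\blacksquare$

This $L$ is not visibly invariant under rotation. We replace the rotation by a sum that telescopes around the cylinder, a device familiar from solvable lattice models [9].

**Lemma 5.** $T'T=TT'$.

*Proof.* Fix $\mu\subseteq\lambda$. Write $[S]$ for $1$ if the statement $S$ holds and for $0$ otherwise. For $\mu_i\le a\le\lambda_i$, put

$$
w_i(a)=x^{[a>\mu_i]+[a<\lambda_i]},\qquad \varepsilon_i(a)=[a>\mu_i]-[a<\lambda_i].
$$

Then $x\,(T'T-TT')_{\mu\lambda}=E_1+\dots+E_\ell$, where

$$
E_i=\sum_\nu\varepsilon_i(\nu_i)\prod_{j=1}^{\ell}w_j(\nu_j)\,[\nu_j\ge\nu_{j+1}].
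$$

Here $\nu$ runs over all integer sequences, monotone or not, with $\mu_j\le\nu_j\le\lambda_j$ and $\nu_{j+\ell}=\nu_j-d$.

Let $g(a,b)=(1-x)^{b-a-1}$ if $a<b$, and $g(a,b)=0$ otherwise. Let $J_i$ be the sum obtained from $E_i$ by deleting $\varepsilon_i(\nu_i)$ and replacing the factor $[\nu_i\ge\nu_{i+1}]$ by $g(\nu_i,\nu_{i+1})$. Put $J_0=J_\ell$. We show that $E_i=J_i-J_{i-1}$, so that the $E_i$ add up to zero.

Fix $\nu_j$ for all $j\not\equiv i\pmod\ell$. Since $\ell\ge2$, this fixes $p=\nu_{i-1}$ and $q=\nu_{i+1}$, and we have $p\ge\mu_i$ and $q\le\lambda_i$. The factors not involving $a=\nu_i$ are the same in $E_i$, $J_i$ and $J_{i-1}$. So it suffices to prove

$$
\sum_{q\le a\le p}w_i(a)\,\varepsilon_i(a)=\sum_{a\le p}w_i(a)\,g(a,q)-\sum_{a\ge q}w_i(a)\,g(p,a), \tag{4}
$$

where every sum is restricted to $\mu_i\le a\le\lambda_i$.

If $\mu_i=\lambda_i$, all three sums vanish. Otherwise only $a=\lambda_i$ and $a=\mu_i$ contribute to the left side, which equals

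$$
x\,[p\ge\lambda_i]-x\,[q\le\mu_i]=x\big([q>\mu_i]-[p<\lambda_i]\big).
$$

Put $s=\max(q-p-1,0)$. The first sum on the right of (4) vanishes unless $q>\mu_i$, in which case it equals

$$
x(1-x)^{q-\mu_i-1}+x^2\sum_{a=\mu_i+1}^{\min(p,\,q-1)}(1-x)^{q-a-1}=x(1-x)^s.
$$

The second vanishes unless $p<\lambda_i$, in which case it equals

$$
x(1-x)^{\lambda_i-p-1}+x^2\sum_{a=\max(q,\,p+1)}^{\lambda_i-1}(1-x)^{a-p-1}=x(1-x)^s.
$$

So the right side of (4) is $x(1-x)^s\big([q>\mu_i]-[p<\lambda_i]\big)$. If $s=0$, this is the left side. If $s>0$, then $\mu_i\le p<q\le\lambda_i$ and both sides vanish. $\blacksquare$

*Proof of Theorem 3.* Lemmas 5 and 4 give $(T^t)'=t\,T'\,T^{t-1}=t\,L\,T^t$. This is (2), and the rest of the proof of Theorem 1 applies word for word. $\blacksquare$
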